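\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Luk}{\mathbf{L}}
\newcommand{\Lapformal}{\widetilde{\mathcal{L}}}
\newcommand{\la}{\lambda}

\title[The functional equation for the $\gamma$-quantized $R$-transform]{An elementary proof of the functional equation for the $\gamma$-quantized $R$-transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The high temperature limits of discrete $N$-particle systems have moments given by weighted sums over \L{}ukasiewicz paths. Cuenca and Do\l\k{e}ga turned this formula into a functional equation through an asymptotic analysis of Jack polynomials, and asked for an elementary proof. We give one. An explicit sequence of formal power series solves the linear system attached to the paths, and the functional equation follows by integrating one ratio of these series. The same computation yields a short derivation of the crystallized density in the Plancherel case. At negative integer values of $\gamma$, it relates the path formula to the finite difference convolution of polynomials.
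\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

When the inverse temperature of an $N$-particle log-gas is of order $1/N$, its limiting empirical measure depends on a parameter $\gamma>0$ that measures the strength of the interaction; see e.g.~\cite{ABG12}. For particles on the real line, Benaych-Georges, Cuenca and Gorin~\cite{BGCG22} described these limits by a $\gamma$-deformation of cumulants. For discrete particles, the corresponding Law of Large Numbers is due to Cuenca and Do\l\k{e}ga~\cite{CD25a}. It expresses the limiting moments through \emph{quantized $\gamma$-cumulants}, as sums over \L{}ukasiewicz paths.

\smallskip

The main theorem of their second paper~\cite{CD25b} replaces the sum over paths by a functional equation. The statement is an identity of formal power series, but its proof goes through particle systems. It applies the Law of Large Numbers of~\cite{CD25a}, which rests on Cherednik operators, to deterministic partitions. It then uses the binomial formula for Jack polynomials~\cite{OO97}, a product formula for the generating function of one-row shifted Jack polynomials, and Stirling's series. Finally, a Zariski density argument extends the identity to arbitrary sequences. We know of no other proof, and the problem of finding an elementary one is posed in~\cite[Sec.~4.1]{CD25b}.

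\smallskip

In this paper we prove the theorem directly from the path formula. The path sum is an average, over a parameter $s\in[0,\gamma]$, of the corner entries of the powers of a matrix $T_s$. We write down a vector that solves the resolvent equation of $T_s$ for all $s$ at once. Averaging over $s$ produces a logarithm and a first-order difference equation, and the formal Laplace transform of that equation is the theorem. The whole argument is contained in Sections~\ref{sec:prelim} and~\ref{sec:main}, and it uses no outside results.

\smallskip

The closest earlier work is Cuenca's elementary proof~\cite[Main Result~I]{Cue24} of the analogous equivalences for continuous models. Like ours, it begins by differentiating the exponential of the cumulant series. Identifying a generating function of paths by checking a linear recurrence is the Euler--Gauss method for continued fractions; see~\cite{Fla80} for the link with paths and~\cite{PSZ23} for the extension to \L{}ukasiewicz paths. Hypergeometric solutions of three-term recurrences appear, for particular cumulants, in~\cite{SS15} and~\cite[Sec.~5]{CD25b}. The average over $s$ is a formal version of spectral averaging for rank-one perturbations~\cite{Sim98}. Our contribution is the explicit solution for arbitrary cumulants (Lemma~\ref{lem:solution}), and the observation that the path formula is such an average.

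\subsection{Quantized gamma-cumulants and the functional equation}

Let $\Luk(n)$ be the set of \emph{\L{}ukasiewicz paths} of length $n$. These are the lattice paths from $(0,0)$ to $(n,0)$, with steps $(1,j)$, $j\ge-1$, that never go below height $0$. For such a path, let $h_j$ count the horizontal steps at height $j$, let $u_j$ count the steps $(1,j)$, and let $d_j$ count the down steps from height $j$. The transform of~\cite{CD25a} sends a real sequence $(\kappa_n)_{n\ge1}$, the quantized $\gamma$-cumulants, to the sequence of moments
\begin{equation}\label{eq:paths}
m_n=\sum_{\Gamma\in\Luk(n)}\frac{\kappa_1^{h_0+1}-(\kappa_1-\gamma)^{h_0+1}}{\gamma\,(h_0+1)}
\prod_{j\ge1}(\kappa_1+j)^{h_j}(\kappa_j+\kappa_{j+1})^{u_j}(\gamma+j)^{d_j}.
\end{equation}
In particular, $m_0=1$. We write $z^{\uparrow n}:=z(z+1)\cdots(z+n-1)$, and we define the \emph{formal Laplace transform} $\Lapformal$ termwise by $t^n/n!\mapsto z^{-n-1}$. The following is~\cite[Thms.~1.1 and~4.1]{CD25b}.

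\begin{theorem}[see Theorem~\ref{thm:main} in the text]\label{thm:intro}
Let $\gamma>0$, let $(\kappa_n)_{n\ge1}$ be any real sequence, and define $(m_n)_{n\ge1}$ by~\eqref{eq:paths}. Exactly one sequence $(c_n)_{n\ge1}$ satisfies the two identities
\begin{align}
\exp\Bigg(\sum_{n\ge1}\frac{\kappa_nz^n}{n}\Bigg)&=1+\sum_{n\ge1}\frac{c_n}{\gamma^{\uparrow n}}z^n,\label{eq:first}\\
1+\sum_{n\ge1}\frac{(-1)^nc_n}{z^{\uparrow n}}&=\exp\Bigg(\gamma\,\Lapformal\Bigg\{\frac{t}{1-e^{-t}}\sum_{n\ge1}\bigg(\frac{(-1)^nm_n}{n!}-\frac{\gamma^n}{(n+1)!}\bigg)t^{n-1}\Bigg\}(z)\Bigg),\label{eq:second}
\end{align}
the first in $\R[[z]]$ and the second in $\R[[z^{-1}]]$.
\end{theorem}

\subsection{Crystallization and finite difference convolution}

The last two sections give applications, which the proof of Theorem~\ref{thm:intro} does not need. In Section~\ref{sec:density} we rederive the density of the high temperature limit of the pure Plancherel Jack measures~\cite[Thm.~7.1]{CD25b}. The intervals of its support turn out to be the trajectories of the eigenvalues of $T_s$, and no eigenvalue asymptotics or Hadamard factorization are required. We do not treat the pure alpha and pure beta densities. In Section~\ref{sec:finite} we set $\gamma=-d$, for a positive integer $d$, and obtain a link with Finite Free Probability of the kind asked about in~\cite[Remark~3]{CD25b}.

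\section{Formal series and the transfer matrix}\label{sec:prelim}

In this section and the next, $\gamma$ is any nonzero real number.

\subsection{Formal series}

We work in $\R[[z^{-1}]]$, with rational functions expanded at infinity. The notation $O(z^{-k})$ stands for an element of $z^{-k}\R[[z^{-1}]]$, and limits and infinite sums refer to the $z^{-1}$-adic topology. The map $\Lapformal$ is a bijection from $\R[[t]]$ onto $z^{-1}\R[[z^{-1}]]$, and
\begin{equation}\label{eq:shift}
\Lapformal\{\psi(t)\}(z+1)=\Lapformal\{e^{-t}\psi(t)\}(z).
\end{equation}
Indeed, for $\psi=t^n/n!$ this is the binomial series $(z+1)^{-n-1}=\sum_{j\ge0}(-1)^j\binom{n+j}{j}z^{-n-j-1}$.

\subsection{The transfer matrix}

For $s\in\R$, let $T_s$ be the matrix, with rows and columns indexed by $\Z_{\ge0}$, whose only possibly nonzero entries are
\[
T_s(k,k-1)=\gamma+k,\qquad T_s(k,k)=\kappa_1+k-s\,\mathbf{1}_{\{k=0\}},\qquad T_s(k,k+j)=\kappa_j+\kappa_{j+1}\quad(j\ge1).
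\]
Its columns are finitely supported, so its powers are defined. The entry $T_s^n(0,0)$ is the sum over $\Luk(n)$ in~\eqref{eq:paths}, with the fraction replaced by $(\kappa_1-s)^{h_0}$. That fraction equals $\frac1\gamma\int_0^\gamma(\kappa_1-s)^{h_0}ds$. Hence~\eqref{eq:paths} reads
\begin{equation}\label{eq:average}
m_n=\frac1\gamma\int_0^\gamma T_s^n(0,0)\,ds,\qquad n\ge0.
\end{equation}

\section{A difference equation for the gamma-quantized R-transform}\label{sec:main}

Define numbers $a_n$ and $c_n$, and two series $C$ and $S$, by
\begin{equation}\label{eq:a}
\sum_{n\ge0}a_nx^n:=\exp\Bigg(\sum_{n\ge1}\frac{\kappa_nx^n}{n}\Bigg),\qquad c_n:=\gamma^{\uparrow n}a_n,
\end{equation}
\[
C(z):=\sum_{n\ge0}\frac{(-1)^nc_n}{z^{\uparrow n}},\qquad S(z):=\sum_{n\ge0}\frac{(-1)^nm_n}{z^{n+1}}.
\]
If $\gamma>0$, this $(c_n)_{n\ge1}$ is the only sequence that satisfies~\eqref{eq:first}. So the following result contains Theorem~\ref{thm:intro}.

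\begin{theorem}\label{thm:main}
Let $\gamma\ne0$, and let $(\kappa_n)_{n\ge1}$ and $(m_n)_{n\ge0}$ be related by~\eqref{eq:paths}. Then
\begin{equation}\label{eq:difference}
\ln C(z)-\ln C(z+1)=\gamma S(z)+\ln\Big(1-\frac{\gamma}{z}\Big),
\end{equation}
and the numbers $c_n$ from~\eqref{eq:a} satisfy~\eqref{eq:second}.
\end{theorem}

\subsection{Preliminary lemma}

We shift the index of the hypergeometric factor in $C$. For $n,k\ge0$, put
\[
b_n(z):=(-1)^n\frac{\gamma^{\uparrow n}}{z^{\uparrow n}},\qquad f_k(z):=\sum_{n\ge0}a_n\,b_{n+k}(z).
\]
Thus $f_0=C=1+O(z^{-1})$ and $f_k=O(z^{-k})$.

\begin{lemma}\label{lem:solution}
For all $k\ge0$,
\begin{equation}\label{eq:recurrence}
(\gamma+k)f_k+(z+\kappa_1+k)f_{k+1}+\sum_{j\ge1}(\kappa_j+\kappa_{j+1})f_{k+j+1}=0.
\end{equation}
Moreover,
\begin{equation}\label{eq:sum}
f_0(z)+f_1(z)=\Big(1-\frac\gamma z\Big)\,C(z+1).
\end{equation}
\end{lemma}

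\begin{proof}
Differentiating the series in~\eqref{eq:a} gives $na_n=\sum_{j=1}^n\kappa_ja_{n-j}$. Therefore
\[
\sum_{n\ge0}na_n\,b_{n+k}=\sum_{j\ge1}\kappa_jf_{k+j},\qquad k\ge0.
\]
By the definition of $b_n$, we have $(\gamma+k+n)b_{n+k}+(z+k+n)b_{n+k+1}=0$. Multiply this by $a_n$ and sum over $n$ to get
\[
(\gamma+k)f_k+(z+k)f_{k+1}+\sum_{j\ge1}\kappa_j(f_{k+j}+f_{k+j+1})=0,
\]
which is~\eqref{eq:recurrence} after collecting terms. For~\eqref{eq:sum}, multiply the identity
\[
b_n(z)+b_{n+1}(z)=\frac{z-\gamma}{z+n}\,b_n(z)=\frac{z-\gamma}{z}\,b_n(z+1)
\]
by $a_n$ and sum over $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Consider the column vectors $v=(f_{k+1})_{k\ge0}$ and $e_0=(1,0,0,\dots)$. The coefficients in~\eqref{eq:recurrence} are the entries of row $k$ of $z+T_0$, except that for $k=0$ the term $\gamma f_0$ is left over. Hence
\begin{equation}\label{eq:resolvent}
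(z+T_s)\,v=-(\gamma f_0+sf_1)\,e_0.
\end{equation}
Row $k$ of $T_s$ involves only coordinates of index at least $k-1$. So $T_s$ acts on the vectors over $\R[[z^{-1}]]$ whose coordinates tend to zero, and $v$ is such a vector. Apply $\sum_{n<N}(-1)^nz^{-n-1}T_s^n$ to~\eqref{eq:resolvent}. The left side telescopes to $v-(-z)^{-N}T_s^Nv=v+O(z^{-N})$. Letting $N\to\infty$ and reading coordinate $0$, we find
\[
\sum_{n\ge0}\frac{(-1)^n\,T_s^n(0,0)}{z^{n+1}}=-\frac{f_1}{\gamma f_0+sf_1}.
\]
The coefficients on both sides are polynomials in $s$. Integrate them from $0$ to $\gamma$. By~\eqref{eq:average} and~\eqref{eq:sum},
\[
\gamma S(z)=-\ln\frac{f_0+f_1}{f_0}=\ln C(z)-\ln C(z+1)-\ln\Big(1-\frac\gamma z\Big).
\]
This is~\eqref{eq:difference}.

\smallskip

Now write $\ln C=\Lapformal\{\psi\}$, with $\psi\in\R[[t]]$. By~\eqref{eq:shift}, the left side of~\eqref{eq:difference} is $\Lapformal\{(1-e^{-t})\psi\}$. Its right side is $\gamma\sum_{n\ge1}\big((-1)^nm_n-\frac{\gamma^n}{n+1}\big)z^{-n-1}$, because the terms in $z^{-1}$ cancel. Since $\Lapformal$ is injective,
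\[
(1-e^{-t})\,\psi(t)=\gamma\sum_{n\ge1}\bigg(\frac{(-1)^nm_n}{n!}-\frac{\gamma^n}{(n+1)!}\bigg)t^n.
\]
Dividing by $1-e^{-t}$ and substituting into $C=\exp\Lapformal\{\psi\}$ gives~\eqref{eq:second}. \qed

\begin{remark}
One way to guess the series $f_k$ is the following. For real $z>\gamma>0$, the numbers $b_n(z)$ are the moments of $-X$, where $X$ has the Beta distribution with parameters $\gamma$ and $z-\gamma$. So $f_k$ is formally the expectation of $(-X)^k\sum_na_n(-X)^n$, and~\eqref{eq:recurrence} is integration by parts against the Beta density.
\end{remark}

\section{Density of the limit of pure Plancherel Jack measures}\label{sec:density}

Let $\gamma,\eta>0$ and take $\kappa_n=\eta\,\delta_{n,1}$. By~\cite[Thm.~5.17]{CD25a}, the empirical measures of the pure Plancherel Jack measures converge at high temperature to a probability measure that has the moments~\eqref{eq:paths} for these cumulants, and is determined by them. The next theorem therefore gives the density of that limit, first found in~\cite[Thm.~7.1]{CD25b}. The description of the zeros as eigenvalues goes back to~\cite{SS15}.

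Let $F(z):={}_1F_1(\gamma;z;-\eta)/\Gamma(z)$. Let $H_s$ be the symmetric tridiagonal operator on $\ell^2(\Z_{\ge0})$ with entries
\[
H_s(k,k)=\eta+k-s\,\mathbf{1}_{\{k=0\}},\qquad H_s(k,k+1)=\sqrt{\eta(\gamma+k+1)}.
\]

\begin{theorem}\label{thm:density}
The zeros of $F$ are the eigenvalues $\zeta_1>\zeta_2>\cdots$ of $-H_0$. With $\zeta_0:=\gamma+1$, we have $\zeta_k>1+\zeta_{k+1}$ for all $k\ge0$, and
\[
\frac1\gamma\sum_{k\ge0}\mathbf{1}_{[1-\zeta_k,\,-\zeta_{k+1}]}(x)
\]
is a probability density with moments $m_n$.
\end{theorem}

\begin{proof}
We use two standard facts~\cite[Chs.~IV, V, VII]{Kat76}. First, if an operator is self-adjoint, bounded below and has compact resolvent, then adding a symmetric operator of relative bound zero preserves its domain and these three properties. Second, under a bounded self-adjoint perturbation $sB$, a simple isolated eigenvalue depends smoothly on $s$, with derivative $\langle\xi,B\xi\rangle$, where $\xi$ is its unit eigenvector.

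The off-diagonal entries of $H_s$ are $O(\sqrt k)$, so the first fact applies to $H_s$ as a perturbation of $\operatorname{diag}(k)$. The domain is $\mathcal D=\{y:\sum_k k^2|y_k|^2<\infty\}$. An eigenvector of $H_s$ is determined by its coordinate $0$. Hence the eigenvalues $\la_1(s)<\la_2(s)<\cdots$ are simple, and the squared modulus $w_k(s)$ of coordinate $0$ of the $k$-th unit eigenvector is positive. The second fact gives $\la_k'(s)=-w_k(s)<0$.

As matrices, $H_s=\rho\,T_s\,\rho^{-1}$, where $\rho$ is diagonal with entries $\rho_k=\sqrt{\eta^k/(\gamma+1)^{\uparrow k}}$. So $T_s^n(0,0)=\sum_kw_k(s)\la_k(s)^n$, and~\eqref{eq:average} becomes
\begin{equation}\label{eq:sweep}
m_n=\frac1\gamma\sum_{k\ge1}\int_{\la_k(\gamma)}^{\la_k(0)}x^n\,dx,\qquad n\ge0.
\end{equation}
The sum and the integral can be exchanged by positivity when $n$ is even, and then by the bound $|x|^n\le1+x^{n+1}$ when $n$ is odd.

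It remains to find the endpoints. For $z\in\C$, put
\[
\beta_n(z):=\frac{(-1)^n\gamma^{\uparrow n}}{\Gamma(z+n)},\qquad g_k(z):=\sum_{n\ge0}\frac{\eta^n}{n!}\,\beta_{n+k}(z).
\]
These are $b_n$ and $f_k$ divided by $\Gamma(z)$. For fixed $z$ we have $\beta_{n+1}/\beta_n\to-1$. So the series converge absolutely, and $g_k/\beta_k\to e^{-\eta}$ by dominated convergence. In particular, $g_k\ne0$ for large $k$, and $g_k=O(2^k)$. Thus $y:=(\rho_kg_{k+1}(z))_{k\ge0}$ is a nonzero vector of $\mathcal D$. The computations that gave~\eqref{eq:sum} and~\eqref{eq:resolvent} apply to these convergent series, and show that
\[
g_0(z)=F(z),\qquad g_0(z)+g_1(z)=(z-\gamma)F(z+1),\qquad (z+H_s)\,y=-(\gamma g_0+sg_1)\,e_0.
\]
If $\gamma g_0+sg_1$ vanishes at $z$, then $-z$ is an eigenvalue of $H_s$. The converse follows by pairing the last identity with an eigenvector, whose coordinate $0$ is nonzero.

For $s=0$, this says that the zeros of $F$ are the numbers $\zeta_k=-\la_k(0)$. For $s=\gamma$, it says that the spectrum of $H_\gamma$ is $\{-\gamma\}\cup\{1-\zeta_k:k\ge1\}$. Since $\la_1(\gamma)<\la_1(0)<1-\zeta_1$, we must have $\la_1(\gamma)=-\gamma$. Therefore
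\[
1-\zeta_k=\la_{k+1}(\gamma)<\la_{k+1}(0)=-\zeta_{k+1},\qquad k\ge0,
\]
and~\eqref{eq:sweep} completes the proof.
\end{proof}

\section{Negative integer values of gamma}\label{sec:finite}

Fix $d\in\Z_{\ge1}$, and let $\nabla p(z):=p(z+1)-p(z)$. To any real sequence $(\kappa_n)_{n\ge1}$ we attach the monic polynomial
\[
p(z):=\exp\Bigg(\sum_{n\ge1}\frac{\kappa_n\nabla^n}{n}\Bigg)z^{\uparrow d}=\prod_{i=1}^d(z+x_i),\qquad x_i\in\C.
\]
Adding two sequences multiplies the corresponding operators. Up to a shift of the variable and normalization, the resulting operation on polynomials is the finite difference convolution of Br\"and\'en, Krasikov and Shapiro~\cite{BKS16}. This operator description, and the linearization by the logarithm of the symbol, can be found in~\cite{MMPW26}. Theorem~\ref{thm:main} shows that~\eqref{eq:paths} is the moment-cumulant formula for this convolution.

\begin{corollary}
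For $\gamma=-d$, the path sums~\eqref{eq:paths} equal
\[
m_n=\frac1d\sum_{i=1}^d\int_{x_i}^{x_i+1}x^n\,dx.
\]
\end{corollary}

\begin{proof}
Since $\nabla^nz^{\uparrow d}=d(d-1)\cdots(d-n+1)\,z^{\uparrow d}/z^{\uparrow n}=b_n(z)\,z^{\uparrow d}$, we have $p(z)=z^{\uparrow d}\,C(z)$. Equation~\eqref{eq:difference} then becomes
\[
d\cdot S(z)=\ln\frac{p(z+1)}{p(z)}=\sum_{i=1}^d\int_{x_i}^{x_i+1}\frac{dx}{z+x}.
\]
Comparing the coefficients of $z^{-n-1}$ gives the result.
\end{proof}

\end{document}
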